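# The Christoffel–Darboux formula of mixed type from $x-y=(x-z)-(y-z)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez-Fernández, Fidalgo and Mañas showed that the Gauss–Borel factorization of a moment matrix produces the multiple orthogonal polynomials of mixed type, their recurrence relations, an ABC theorem and the Christoffel–Darboux formula. We give a short self-contained proof of these statements. The Christoffel–Darboux formula, which carries most of the original work, follows by applying the reproducing property to two explicit polynomials and subtracting.

## 1. Known results and what is new

The key finding of [1], as its introduction describes it, is a moment matrix whose Gauss–Borel factorization yields mixed multiple orthogonality for every perfect system of $p+q$ weights. From it the authors derive recurrence relations (Theorem 2), the ABC theorem (Theorem 3) and finally the Christoffel–Darboux (CD) formula with $p+q$ terms (Theorem 4 and its reformulation in §2.7.3). We take this chain of results as the main theorem. Numbering refers to the arXiv version.

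The previous approaches to the CD formula are the following.

* **Riemann–Hilbert problems.** The formula is due to Daems and Kuijlaars [3]. They solve two Riemann–Hilbert problems of size $p+q$ and verify that the resulting kernel is a projection. Delvaux [4] treats general weight matrices in this framework.
* **Shift matrices.** The proof in [1] is algebraic. It uses the ABC theorem and three lemmas on truncated shift matrices. A further argument in an appendix identifies the four families of polynomials that appear.
* **Recurrences.** Telescoping the recurrence quickly gives a different formula, a double sum over two corners of the recurrence matrix [5, 6]. Reducing it to $p+q$ terms takes most of the proof in [2], already for $p=1$. For $p=1$, Van Assche [7] uses nearest-neighbour recurrences and their compatibility equations instead.
* **Structured matrices.** By the ABC theorem, the CD formula is an inversion formula for a mosaic Hankel matrix. Such formulas, assuming only invertibility, go back to Heinig and Tewodros; see [8].
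* **Commutators.** For ordinary orthogonal polynomials, Simon [9, §3] computes the four blocks of the commutator of multiplication by $z$ with the orthogonal projection. He notes that this extends to matrix orthogonal polynomials.

**What is new** is the proof in §3. It obtains the formula directly from the conditions defining the polynomials, with no recurrence, shift matrix, commutator or Cauchy transform. Its closest relative is Simon's proof, to which I owe the idea of proving the formula in two halves. Here each half is a single evaluation of a polynomial, at a point where the unwanted term vanishes.

The proof needs only one nonzero determinant, and it drops the lower bound on the size of the kernel assumed in [1]. In view of [3, 4, 8], I claim novelty for the argument rather than for this generality.

Section 4 supplies the factorization and the recurrences. Section 5 records the connection with the Toda hierarchy for completeness. No result of [1] is used.

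## 2. Statement

Let $V$ be the space of rows of $p$ real polynomials in $z$, and $W$ the space of columns of $q$ real polynomials in $z$. Write $e_a$ for the unit rows and $\bar e_b$ for the unit columns. Given a measure $\mu$ and weights $w_{1,a},w_{2,b}$ with finite mixed moments, put

$$
\langle f,g\rangle=\int\Big(\sum_{a=1}^p f_a w_{1,a}\Big)\Big(\sum_{b=1}^q w_{2,b}\,g_b\Big)\,d\mu ,\qquad f\in V,\ g\in W.
$$

In §§2–4 this may be replaced by any bilinear form satisfying

$$
\langle zf,g\rangle=\langle f,zg\rangle. \tag{1}
$$

Matrices are paired row against column, so constant matrices factor out on the far left and the far right. The pairing always acts in the variable $z$.

Fix $n\in\mathbb Z_{\ge0}^p$ and $m\in\mathbb Z_{\ge0}^q$ with $|n|=|m|=l$, and set

$$
V_n=\{f:\deg f_a<n_a\text{ for all }a\},\qquad W_m=\{g:\deg g_b<m_b\text{ for all }b\}.
$$

Let $u_0,\dots,u_{l-1}$ be the monomials $z^ke_a$ in $V_n$, and let $\bar u_0,\dots,\bar u_{l-1}$ be the monomials $z^k\bar e_b$ in $W_m$, in any order. Assume that the moment matrix $G=(\langle u_i,\bar u_j\rangle)$ is invertible. This holds for every perfect system (§4).

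The mixed multiple orthogonal polynomials with **type II** normalization are defined by

$$
P_a\in z^{n_a}e_a+V_n,\quad \langle P_a,W_m\rangle=0;
\qquad
\bar P_b\in z^{m_b}\bar e_b+W_m,\quad \langle V_n,\bar P_b\rangle=0 .
$$

Those with **type I** normalization, $R_b\in V_n$ and $\bar R_a\in W_m$, are defined by

$$
\langle R_b,g\rangle=[z^{m_b-1}]\,g_b\quad(g\in W_m);
\qquad
\langle f,\bar R_a\rangle=[z^{n_a-1}]\,f_a\quad(f\in V_n).
$$

Here $[z^k]$ extracts a coefficient. Thus $R_b=0$ if $m_b=0$, and $\bar R_a=0$ if $n_a=0$. Each definition is a linear system with matrix $G$ or $G^{\mathsf T}$, so it has exactly one solution. In the notation of [1],

$$
P_a=A^{(\mathrm{II},a)}_{[n+e_a;\,m]},\quad
R_b=A^{(\mathrm I,b)}_{[n;\,m-e_b]},\quad
\bar P_b=\bar A^{(\mathrm{II},b)}_{[m+e_b;\,n]},\quad
\bar R_a=\bar A^{(\mathrm I,a)}_{[m;\,n-e_a]}.
$$

Take any bases $(A_k)$ of $V_n$ and $(\bar A_k)$ of $W_m$ with $\langle A_j,\bar A_k\rangle=\delta_{jk}$. The CD kernel is the $q\times p$ matrix

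$$
K(x,y)=\sum_{k=0}^{l-1}\bar A_k(x)A_k(y).
$$

**Theorem.** *If $G$ is invertible, then*

$$
(x-y)K(x,y)=\sum_{b=1}^q\bar P_b(x)R_b(y)-\sum_{a=1}^p\bar R_a(x)P_a(y) \tag{CD}
$$

*and*

$$
K(x,y)=\sum_{i,j=0}^{l-1}\bar u_j(x)\,(G^{-1})_{ji}\,u_i(y). \tag{ABC}
$$

## 3. Proof

Fix $x$ and $y$. The rows of $K(x,z)$ lie in $V_n$, and the columns of $K(z,y)$ lie in $W_m$. Expansion in the dual bases is the reproducing property

$$
\langle K(x,z),g\rangle=g(x)\quad(g\in W_m),\qquad
\langle f,K(z,y)\rangle=f(y)\quad(f\in V_n). \tag{2}
$$

Take $f=R_b$ in (2). By the definition of $R_b$, this says that the coefficient of $z^{m_b-1}$ in row $b$ of $K(z,y)$ is $R_b(y)$. Hence in

$$
H(z)=(x-z)K(z,y)+\sum_b\bar P_b(z)R_b(y)
$$

the terms of degree $m_b$ in row $b$ cancel, and the columns of $H$ lie in $W_m$. So $\langle K(x,z),H\rangle=H(x)$ by (2). On the left the $\bar P_b$ drop out, being orthogonal to $V_n$. On the right the factor $x-z$ vanishes. What remains is

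$$
\big\langle K(x,z),\,(x-z)K(z,y)\big\rangle=\sum_b\bar P_b(x)R_b(y). \tag{3}
$$

Symmetrically, taking $g=\bar R_a$ in (2) shows that the rows of $(y-z)K(x,z)+\sum_a\bar R_a(x)P_a(z)$ lie in $V_n$. Reproducing them at $y$ gives

$$
\big\langle (y-z)K(x,z),\,K(z,y)\big\rangle=\sum_a\bar R_a(x)P_a(y). \tag{4}
$$

Subtract (4) from (3). By (1) and (2), the left side is

$$
(x-y)\langle K(x,z),K(z,y)\rangle=(x-y)K(x,y).
$$

This proves (CD).

The right side $K'$ of (ABC) is the kernel of the dual bases $u_i$ and $\sum_j\bar u_j(G^{-1})_{ji}$. Applying (2) once to each kernel gives

$$
K'(x,y)=\langle K(x,z),K'(z,y)\rangle=K(x,y).\qquad\blacksquare
$$

**Comparison.** The proof of (CD) in [1, §2.7.3] needs the following steps, none of which occurs above:

1. a periodic ordering of the monomials, with index functions locating the ends of its blocks;
2. the ABC theorem as an input;
3. a commutation identity between $G^{-1}$ and the truncated shifts;
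4. the action of the truncated shifts on monomials, and the computation of their off-diagonal blocks;
5. the identification of four matrix expressions with orthogonal polynomials.

An adaptation of Simon's proof to the mixed case would introduce two adjoint oblique projections, split the commutator into four blocks, compute the two nonzero blocks, and convert the operator identity back into an identity of kernels. The polynomial $H$ replaces those steps. It uses only (2), which is also the starting point of the commutator proof.

## 4. The Gauss–Borel setting

We now check that the Theorem contains Theorems 3 and 4 of [1] at full strength, and we prove the rest of the chain.

**Perfectness implies invertibility.** A system is *perfect* if, whenever $|\nu|=|m|+1$, every nonzero $f\in V_\nu$ orthogonal to $W_m$ has $\deg f_a=\nu_a-1$ for all $a$. If $G$ were singular, some nonzero $f\in V_n$ would be orthogonal to $W_m$. Since $\deg f_1<n_1$, this contradicts perfectness for $\nu=n+e_1$.

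**Factorization.** Enumerate all the monomials of $V$ as $u_0,u_1,\dots$ and those of $W$ as $\bar u_0,\bar u_1,\dots$, with degrees increasing within each component. The first $l$ of each list span spaces $V_{n(l)}$ and $W_{m(l)}$.

For a perfect system, all leading principal minors of $M=(\langle u_i,\bar u_j\rangle)_{i,j\ge0}$ are nonzero. Gaussian elimination therefore gives a unique factorization $M=S^{-1}\bar S$, with $S$ lower unitriangular and $\bar S$ invertible upper triangular. Put

$$
A_k=\sum_{i\le k}S_{ki}u_i,\qquad \bar A_k=\sum_{j\le k}\bar u_j(\bar S^{-1})_{jk}.
$$

Then $\langle A_j,\bar A_k\rangle=(SM\bar S^{-1})_{jk}=\delta_{jk}$. By triangularity, the first $l$ members of the two families are dual bases of $V_{n(l)}$ and $W_{m(l)}$. Consequently:

* $A_l$ lies in $u_l+V_{n(l)}$ and is orthogonal to $W_{m(l)}$. It is the mixed polynomial with type II normalization.
* $\bar A_l$ lies in $W_{m(l+1)}$, is orthogonal to $V_{n(l)}$, and satisfies $\langle u_l,\bar A_l\rangle=1$. It is the dual mixed polynomial with type I normalization.

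**ABC and CD.** The Theorem now applies for every $l$. The entries of $K$ are the partial kernels $K^{[l]}_{b,a}$ of [1]. Multiplying by the row $(w_{2,b}(x))_b$ on the left and the column $(w_{1,a}(y))_a$ on the right gives the scalar formulas for the linear forms.

Theorem 4 of [1] is first stated for "associated polynomials", written in terms of $G^{-1}$. These are the solutions of our defining linear systems:

$$
P_a=z^{n_a}e_a-\sum_{i,j}\langle z^{n_a}e_a,\bar u_j\rangle(G^{-1})_{ji}u_i,
\qquad
R_b=\sum_i(G^{-1})_{j(b),i}\,u_i,
$$

where $\bar u_{j(b)}=z^{m_b-1}\bar e_b$, and symmetrically for $\bar P_b$ and $\bar R_a$. So both forms of the formula in [1] follow.

**Recurrences.** In [1] the enumeration is fixed by positive integers $c_1,\dots,c_p$. One lists $c_1$ monomials of the first component, then $c_2$ of the second, and so on cyclically. Multiplication by $z$ then advances a monomial by at most $N_1=\max_a(|c|-c_a+1)$ places. Define $N_2$ in the same way for $W$.

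By (1) and biorthogonality,

$$
J_{jk}:=\langle zA_j,\bar A_k\rangle=\langle A_j,z\bar A_k\rangle
$$

vanishes unless $-N_2\le k-j\le N_1$. Expanding in the dual bases gives

$$
zA_j=\sum_kJ_{jk}A_k,\qquad z\bar A_k=\sum_j\bar A_jJ_{jk}.
$$

The functions of the second kind are the formal series

$$
C_{j,b}(\zeta)=\sum_{r\ge0}\frac{\langle A_j,z^r\bar e_b\rangle}{\zeta^{r+1}},\qquad
\bar C_{k,a}(\zeta)=\sum_{r\ge0}\frac{\langle z^re_a,\bar A_k\rangle}{\zeta^{r+1}} .
$$

Pair the two recurrences with $z^r\bar e_b$ and $z^re_a$ respectively, use (1), and sum against $\zeta^{-r-1}$. This gives

$$
\zeta C_{j,b}-\langle A_j,\bar e_b\rangle=\sum_kJ_{jk}C_{k,b},\qquad
\zeta\bar C_{k,a}-\langle e_a,\bar A_k\rangle=\sum_j\bar C_{j,a}J_{jk}.
$$

These four relations are Theorem 2 of [1]. The main theorem is now fully proved.

## 5. The Toda flows

The continuous hierarchy of [1, §3] is also quickly derived in this notation. The arguments in this section are standard [1, 10, 11], and I claim no novelty for them. The Nikishin inverse problem, the discrete flows and the $\tau$-function formulas of [1] are separate results and are not treated here.

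Let $\Pi_a$ and $\bar\Pi_b$ be the diagonal matrix units of sizes $p$ and $q$. Using the integral form of the pairing, set

$$
E=\sum_a\Pi_a\,e^{\sum_jt_{j,a}z^j},\qquad
\bar E=\sum_b\bar\Pi_b\,e^{\sum_j\bar t_{j,b}z^j},\qquad
\langle f,g\rangle_t=\langle fE,\bar E^{-1}g\rangle .
$$

We work where the factorization exists and the moments can be differentiated under the integral sign. Let $A$ have rows $A_k(t)$ and let $\bar A$ have columns $\bar A_k(t)$. Define the Lax matrices by

$$
zA\Pi_a=L_aA,\qquad z\bar\Pi_b\bar A=\bar A\bar L_b .
$$

To $\partial=\partial/\partial t_{j,a}$ attach $B=(L_a^j)_+$, the upper triangular part. To $\partial=\partial/\partial\bar t_{j,b}$ attach $B=(\bar L_b^j)_-$, the strictly lower triangular part. Each $B$ is banded, and the matrix products below involve only finite sums.

We have $\partial A=XA$ and $\partial\bar A=\bar AY$, with $X$ strictly lower triangular and $Y$ upper triangular. Differentiating $\langle A,\bar A\rangle_t=I$ gives $X+Y=-L_a^j$ in the first case and $X+Y=\bar L_b^j$ in the second. This determines $X$ and $Y$. In both cases the wave functions $\Psi=AE$ and $\Phi=\bar E^{-1}\bar A$ therefore satisfy

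$$
\partial\Psi=B\Psi,\qquad\partial\Phi=-\Phi B.
$$

Their Taylor coefficients, and their moments and Cauchy transforms for the undeformed pairing, satisfy the same linear equations.

Now differentiate $z\Psi\Pi_a=L_a\Psi$ and $z\bar\Pi_b\Phi=\Phi\bar L_b$, and equate the mixed derivatives of $\Psi$. The rows of $\Psi$ are linearly independent, as are the columns of $\Phi$. We obtain the Lax and Zakharov–Shabat equations of [1, Theorem 6]:

$$
\partial L_a=[B,L_a],\qquad \partial\bar L_b=[B,\bar L_b],\qquad
\partial'B-\partial B'+[B,B']=0 .
$$

Finally, let $\Phi'$ belong to other times and another enumeration. Suppose that $\Psi$ and $\Phi'$ are holomorphic near a closed disc whose interior contains $\operatorname{supp}\mu$. Cauchy's formula on its boundary gives the bilinear identity

$$
\oint\Psi(\zeta)\Big\langle\frac{I_p}{\zeta-z},\Phi'\Big\rangle\,d\zeta
=2\pi i\,\langle\Psi,\Phi'\rangle
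=\oint\Big\langle\Psi,\frac{I_q}{\zeta-z}\Big\rangle\Phi'(\zeta)\,d\zeta .
$$
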